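\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A Short Proof of Fresen's Explicit Euclidean Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fresen wrote down an $N\times n$ matrix that embeds $\ell_2^n$ almost
isometrically into every $N$-dimensional normed space with a permutation
invariant basis of bounded basis constant, as long as
$n\leq c\log N/\log\varepsilon^{-1}$. We give a short proof of his theorem by
majorization, with the same matrix, the same normalization and the same value
$c=1/100$. The proof also shows that no assumption on the basis constant is
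needed.
\end{abstract}

\section{Introduction}

According to Dvoretzky's theorem, a normed space $X$ of sufficiently large
dimension $N$ contains an almost isometric copy of $\ell_2^n=(\R^n,|\cdot|)$.
That is, some linear map $T:\R^n\rightarrow X$ satisfies
\begin{equation}
(1-\varepsilon)|x|\leq\Vert Tx\Vert\leq(1+\varepsilon)|x|\qquad(x\in\R^n).
\label{embedding}
\end{equation}
Milman \cite{Mil} showed that for fixed $\varepsilon$ one may take $n$
proportional to $\log N$; see \cite{MiSc} for the classical theory. The range
$n\leq c\log N/\log\varepsilon^{-1}$, which cannot be enlarged for
$\ell_\infty^N$ except in the value of $c$, was studied for spaces with a
symmetric basis by Bourgain and Lindenstrauss \cite{BoLi} and Tikhomirov
\cite{Tik}. Klartag and Moshe \cite{KlMo} have recently reached it for all
normed spaces.

These results do not exhibit the map $T$. In \cite{KlMo}, for instance, it is
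drawn at random from a distribution that depends on the norm. The search for
explicit embeddings is a separate problem, discussed in \cite{JoSc, Sz}.
Fresen \cite{Fr} solved it, in the above range, for norms that are invariant
under permutations of a basis. His matrix is obtained by rounding the Gaussian
measure to a lattice and projecting onto a sphere. It does not depend on the
norm, and after normalization it satisfies (\ref{embedding}) with
$K\varepsilon$ in place of $\varepsilon$, where $K$ is the basis constant.

The proof in \cite{Fr} locates each order statistic of $Tx$. This calls for
two-sided tail bounds for the marginals of the sphere, regularity of their
quantile function, Hoeffding's inequality, and separate estimates in the bulk
and in the tails. Our aim here is to show that the embedding theorem needs
none of this. We estimate only the sums of the largest coordinates of $Tx$.
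Since these sums obey the triangle inequality, the errors made in the
construction can be bounded one at a time and added. The basis constant never
enters the argument.

The construction, and the rounded Gaussian vector used to analyze it, are due
to Fresen. The tools in Section \ref{bkg} are classical; we indicate their
sources and include their proofs.

\section{Main result}

We identify $X$ with $\R^N$ by means of its basis, and call the norm
\emph{permutation invariant} if $\Vert u\Vert$ is unchanged when the
coordinates of $u$ are reordered. Invariance under changes of sign is not
assumed.

Here is the construction of \cite{Fr}. Given $0<\varepsilon<1/2$, put
\begin{equation*}
\delta=\varepsilon/1429,\qquad\sigma=\delta^{-4},\qquad
\alpha=2\delta^{-4}(\log\delta^{-1})^{1/2},
\end{equation*}
and let $\Lambda=\{x\in\Z^n:|x|\leq\alpha\sqrt n\}$. With $\Phi$ the standard
normal distribution function, define for $x\in\Z^n$
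\begin{equation*}
\gamma(x)=\prod_{i=1}^n\left(\Phi\left(\frac{x_i+1/2}{\sigma}\right)
-\Phi\left(\frac{x_i-1/2}{\sigma}\right)\right),\qquad
m(x)=\lfloor N\gamma(x)\rfloor.
\end{equation*}
Write $x'=\sqrt n\,x/|x|$ for $x\neq0$, and $0'=0$. Each $x\in\Lambda$
contributes $m(x)$ rows equal to $x'$ to the $N\times n$ matrix $T$, and the
remaining rows are zero.

To define the normalization, let $W$ be uniformly distributed on
$\sqrt nS^{n-1}$ and let $q:[0,1]\rightarrow[-\sqrt n,\sqrt n]$ be the inverse
of the distribution function of $W_1$ (denoted $\Phi_n^{-1}$ in \cite{Fr}).
For $1\leq i\leq N$ put $s_i=(i-1/2)/N$ and
\begin{equation}
v_i=\left\{
\begin{array}{ccl}
q(s_i) & : & |q(s_i)|\leq(1-17\delta)\sqrt n\\
\sqrt n\,\mathrm{sign}\,q(s_i) & : & \text{otherwise.}
\end{array}\right.
\label{v def}
\end{equation}

\begin{theorem}
\label{main}Let $0<\varepsilon<1/2$ and
\begin{equation*}
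3\leq n\leq\frac{1}{100}\,\frac{\log N}{\log\varepsilon^{-1}}.
\end{equation*}
Let $\Vert\cdot\Vert$ be any permutation invariant norm on $\R^N$, and let
$M=\Vert v\Vert$ with $v$ as in (\ref{v def}). Then for every $x\in\R^n$,
\begin{equation*}
(1-\varepsilon)M|x|\leq\Vert Tx\Vert\leq(1+\varepsilon)M|x|.
\end{equation*}
\end{theorem}

Theorem 1 of \cite{Fr} assumes $n\geq6$ and $\varepsilon<(2K)^{-1}$ and has the
factors $1\pm K\varepsilon$, so it follows because $K\geq1$. By restriction,
the first $k$ columns of $T$ embed $\ell_2^k$ for each $k\leq n$, which covers
the small dimensions as in \cite{Fr}.

The idea of the proof is as follows. Fix $\theta\in S^{n-1}$. The coordinates
of $T\theta$ and of $v$ are distributed symmetrically about zero, so it is
enough to compare the averages of their $pN$ largest absolute values, for each
$p$. We compare both with the corresponding average for $W_1$. A random row of
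$T$ differs from $W$ by a small rescaling, a small rounding error, and an
error confined to a rare event. The rounding error is handled by Jensen's
inequality. The rare event is negligible when $p$ exceeds a threshold $p_0$.
At the threshold the averages are already close to their largest possible
value $\sqrt n$, so smaller values of $p$ take care of themselves.

\section{\label{bkg}Background and preliminaries}

The hypotheses of Theorem \ref{main} are in force from now on. Since
$1429<2^{11}<\varepsilon^{-11}$, we have $\delta^{-1}<\varepsilon^{-12}$.
Together with $N\geq\varepsilon^{-100n}$, this gives
\begin{equation}
N\geq\delta^{-8n},\qquad\delta<1/2858.
\label{sizes}
\end{equation}
We write $G$ for a standard Gaussian vector in $\R^n$. Its length is
independent of its direction, and $\sqrt n\,G/|G|$ has the law of $W$.

For a bounded random variable $\xi$ and $0<p\leq1$, let
\begin{equation*}
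A_p(\xi)=\inf_{t\geq0}\left\{t+p^{-1}\E(|\xi|-t)_+\right\}.
\end{equation*}
This is the familiar formula for the mean of the decreasing rearrangement of
$|\xi|$ over $(0,p)$; see \cite{BeSh}. The following properties can be read
off from it.
\begin{enumerate}
\item[(a)] $A_p(\xi)$ depends only on the law of $|\xi|$ and is monotone in
$|\xi|$. It is a seminorm, because
$(|\xi+\eta|-s-t)_+\leq(|\xi|-s)_++(|\eta|-t)_+$.
\item[(b)] $A_p(\xi)\leq\sup|\xi|$ and $pA_p(\xi)\leq\E|\xi|$ (take
$t=\sup|\xi|$ and $t=0$).
\item[(c)] As $p$ increases, $A_p(\xi)$ does not increase and $pA_p(\xi)$ does
not decrease.
\item[(d)] If $\Prob\{|\xi|\geq s\}\geq p$ then $A_p(\xi)\geq s$, because
$t+(s-t)_+\geq s$.
\end{enumerate}
For $u\in\R^N$ we set $A_p(u)=A_p(u_I)$, where $I$ is uniform on
$\{1,\ldots,N\}$. Then $A_{j/N}(u)$ is the average of the $j$ largest of the
numbers $|u_i|$: this average is a lower bound for every $t$, and is attained
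when $t$ is the $j$-th largest.

Call $u$ \emph{balanced} if $-u$ is a permutation of $u$. Our first lemma is a
case of the majorization principle of Hardy, Littlewood and P\'olya \cite{HLP}
and Rado \cite{Ra}, closely related to Ky Fan's dominance theorem \cite{Fan}.
For another use of this principle in embedding theory, see \cite{ANNRW}.

\begin{lemma}
\label{major}Let $u,w\in\R^N$ be balanced, let $\lambda>0$, and suppose that
$A_p(u)\leq\lambda A_p(w)$ for all $p$. Then
$\Vert u\Vert\leq\lambda\Vert w\Vert$ for every permutation invariant norm.
\end{lemma}

\begin{proof}
Arrange both vectors in non-increasing order, so that $u_{N+1-i}=-u_i$ and
likewise for $w$. The partial sums $S_k(u)=u_1+\cdots+u_k$ satisfy $S_N(u)=0$
and
\begin{equation*}
S_k(u)=S_{N-k}(u)=kA_{2k/N}(u)\qquad(1\leq k\leq N/2).
\end{equation*}
The same holds for $w$, and so $S_k(u)\leq\lambda S_k(w)$ for all $k$. Choose
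$y$ in the dual unit ball with $\langle y,u\rangle=\Vert u\Vert$. That ball is
permutation invariant, so by the rearrangement inequality we may take $y$
non-increasing. Summation by parts gives
\begin{equation*}
\Vert u\Vert=\sum_{k<N}(y_k-y_{k+1})S_k(u)
\leq\lambda\sum_{k<N}(y_k-y_{k+1})S_k(w)
=\lambda\langle y,w\rangle\leq\lambda\Vert w\Vert.
\end{equation*}
\end{proof}

The next lemma is the usual comparison of Rademacher and Gaussian averages
\cite[Chapter 4]{LeTa}, carried out on the sphere.

\begin{lemma}
\label{rounding}Let $Z$ be a random vector in $\R^n$ whose coordinates are
independent, symmetric and bounded by $1/2$ in absolute value. Then
$A_p(\langle\theta,Z\rangle)\leq A_p(W_1)$ for all $\theta\in S^{n-1}$ and all
$p$.
\end{lemma}

\begin{proof}
The claim concerns only distributions, so take $W$ independent of $Z$. Put
$\kappa=\E|W_1|$ and $\rho=(\sum\theta_i^2Z_i^2)^{1/2}$. Since
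$\sqrt{2/\pi}=\E|G_1|=\kappa\,\E|G|/\sqrt n\leq\kappa$, we have
$\rho\leq1/2\leq\kappa$. Let $f(s)=(|s|-t)_+$ with $t\geq0$. By Jensen's
inequality in $W$, the symmetry of the $Z_i$, and the rotational invariance of
$W$, in that order,
\begin{align*}
\E f(\langle\theta,Z\rangle)
&\leq\E f\Big(\kappa^{-1}\sum\theta_iZ_i|W_i|\Big)
=\E f\Big(\kappa^{-1}\sum\theta_iZ_iW_i\Big)\\
&=\E f(\kappa^{-1}\rho W_1)\leq\E f(W_1).
\end{align*}
Now apply the definition of $A_p$.
\end{proof}

The threshold mentioned above is $p_0=(2\sqrt\delta)^n$. It comes from the
volumetric bound for nets on the sphere \cite{MiSc}.

\begin{lemma}
\label{cap}We have $A_{p_0}(W_1)\geq(1-18\delta)\sqrt n$. Consequently, if
$\eta$ is bounded and $\E|\eta|\leq\delta p_0\sqrt n$, then
$A_p(\eta)\leq2\delta A_p(W_1)$ for all $p\geq p_0$.
\end{lemma}

\begin{proof}
Let $r=6\sqrt\delta<1$. By comparing volumes, a maximal $r$-separated subset of
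$S^{n-1}$ has at most $(1+2/r)^n\leq(3/r)^n$ points. The caps of Euclidean
radius $r$ around them cover the sphere, so such a cap has normalized measure
at least $(r/3)^n=p_0$. The cap around $(1,0,\ldots,0)$ is
$\{x_1\geq1-18\delta\}$, and (d) gives the first claim. By (b) and (c),
\begin{equation*}
pA_p(\eta)\leq\delta p_0\sqrt n\leq2\delta p_0A_{p_0}(W_1)
\leq2\delta pA_p(W_1),
\end{equation*}
which is the second.
\end{proof}

\section{Main proof}

All that we need to know about the size of $T\theta$ is contained in the
following estimate, whose proof occupies Section \ref{cloud}.

\begin{lemma}
\label{key}For all $\theta\in S^{n-1}$ and $p_0\leq p\leq1$,
\begin{equation*}
|A_p(T\theta)-A_p(W_1)|\leq6\delta A_p(W_1).
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We first obtain a similar estimate for $v$. Let $U$ be uniform on $(0,1)$ and
$I=\lceil NU\rceil$. Then $q(U)$ has the law of $W_1$. Since $q$ is increasing,
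$\eta=q(s_I)-q(U)$ satisfies
\begin{equation*}
\E|\eta|\leq\frac1N\sum_{i=1}^N\left(q\Big(\frac iN\Big)
-q\Big(\frac{i-1}N\Big)\right)=\frac{2\sqrt n}{N}\leq\delta p_0\sqrt n,
\end{equation*}
by (\ref{sizes}). From (\ref{v def}) we have
$|v_i-q(s_i)|\leq18\delta|q(s_i)|$, and hence
$|v_I-q(U)|\leq18\delta|q(U)|+2|\eta|$. By (a) and Lemma \ref{cap},
\begin{equation}
|A_p(v)-A_p(W_1)|\leq22\delta A_p(W_1)\qquad(p\geq p_0).
\label{v est}
\end{equation}

Fix $\theta\in S^{n-1}$, and let $u$ be either of the vectors $T\theta$ and $v$.
Its coordinates lie in $[-\sqrt n,\sqrt n]$. So for $p<p_0$, by (b), (c),
(\ref{v est}) and Lemmas \ref{cap} and \ref{key},
\begin{equation}
\sqrt n\geq A_p(u)\geq A_{p_0}(u)\geq(1-22\delta)(1-18\delta)\sqrt n.
\label{small p}
\end{equation}
Using Lemma \ref{key} and (\ref{v est}) when $p\geq p_0$, and (\ref{small p})
when $p<p_0$, we find that for every $p$,
\begin{equation*}
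(1-44\delta)A_p(v)\leq A_p(T\theta)\leq(1-44\delta)^{-1}A_p(v).
\end{equation*}
The vector $T\theta$ is balanced because $m(-x)=m(x)$, and $v$ is balanced
because $q(1-s)=-q(s)$. Two applications of Lemma \ref{major} therefore give
\begin{equation*}
(1-44\delta)M\leq\Vert T\theta\Vert\leq(1-44\delta)^{-1}M.
\end{equation*}
As $44\delta<\varepsilon/2$, this proves the theorem for unit vectors, and
hence for all $x$.
\end{proof}

\section{\label{cloud}Analysis of the point cloud}

We realize $W$ and a random row of $T$ on one probability space. Let
$W=\sqrt n\,G/|G|$, let $Y$ be the point of $\Z^n$ nearest to $\sigma G$ (almost
surely unique), and let $Z=Y-\sigma G$. Then $\Prob\{Y=x\}=\gamma(x)$, the
vector $Z$ satisfies the hypotheses of Lemma \ref{rounding}, and
$|Z|\leq\sqrt n/2$. With $U$ uniform on $(0,1)$ and independent of $G$, define
\begin{equation*}
E=\{Y\in\Lambda,\ UN\gamma(Y)\leq m(Y)\},\qquad R=Y'\,1_E.
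\end{equation*}
For $x\in\Lambda$ the event $E\cap\{Y=x\}$ has probability $m(x)/N$. Thus $R$ is
distributed as a uniformly chosen row of $T$, and
$A_p(T\theta)=A_p(\langle\theta,R\rangle)$. The rare event is
\begin{equation*}
B=E^c\cup\{|Y|<\delta^{-1}\sqrt n\}.
\end{equation*}

\begin{lemma}
\label{rare}$\Prob(B)\leq\delta p_0$.
\end{lemma}

\begin{proof}
Since $\gamma(x)-m(x)/N\leq1/N$ for each $x\in\Lambda$,
\begin{equation}
\Prob(B)\leq\Prob\{Y\notin\Lambda\}+\frac{\#\Lambda}{N}
+\Prob\{|Y|<\delta^{-1}\sqrt n\}.
\label{three}
\end{equation}
Write $L=\log\delta^{-1}$. If $Y\notin\Lambda$ then
$|G|^2>\sigma^{-2}(\alpha-1/2)^2n\geq(4L-1)n$. As $\E e^{|G|^2/4}=2^{n/2}$,
Markov's inequality bounds the first term of (\ref{three}) by
$(\sqrt2\,e^{1/4}\delta)^n\leq(2\delta)^n$.

If $|x|\leq r\sqrt n$ then $\sum|x_i|\leq rn$. So for $r\geq5$ the number of
points of $\Z^n$ with $|x|\leq r\sqrt n$ is at most
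\begin{equation*}
\sum_{x\in\Z^n}\exp\Big(n-\frac1r\sum_{i=1}^n|x_i|\Big)
\leq e^n(1+2r)^n\leq(6r)^n.
\end{equation*}
By (\ref{sizes}), the second term of (\ref{three}) is then at most
$(6\alpha\delta^8)^n\leq\delta^n$. Since $\gamma(x)\leq\sigma^{-n}$, the third is
at most $(6\delta^3)^n\leq\delta^n$. Adding, and using $n\geq3$,
\begin{equation*}
\Prob(B)\leq(3\delta)^n=(3\sqrt\delta/2)^np_0\leq\delta p_0.
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Outside $B$ we have $R=\sqrt n(\sigma G+Z)/|Y|$, that is,
\begin{equation*}
R-W=\frac{\sigma|G|-|Y|}{|Y|}\,W+\frac{\sqrt n}{|Y|}\,Z.
\end{equation*}
Both coefficients are at most $\delta$ in absolute value, because
$\big|\sigma|G|-|Y|\big|\leq|Z|\leq\sqrt n$ and $|Y|\geq\delta^{-1}\sqrt n$. On
$B$ we use $|R-W|\leq2\sqrt n$. Altogether,
\begin{equation*}
|\langle\theta,R\rangle-\langle\theta,W\rangle|
\leq\delta|\langle\theta,W\rangle|+\delta|\langle\theta,Z\rangle|
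+2\sqrt n\,1_B.
\end{equation*}
Apply $A_p$ with $p\geq p_0$. The first term on the right contributes
$\delta A_p(W_1)$, since $\langle\theta,W\rangle$ has the law of $W_1$. The
second contributes at most $\delta A_p(W_1)$ by Lemma \ref{rounding}, and the
third at most $4\delta A_p(W_1)$ by Lemmas \ref{cap} and \ref{rare}. The triangle
inequality for $A_p$ completes the proof.
\end{proof}

\end{document}
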